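# NNLO Corrections to the Photon Impact Factor: Finite Expressions from Timelike Decay Amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the next-to-next-to-leading order (NNLO) corrections to the forward virtual photon impact factor in massless QCD, for both polarizations and with full colour dependence. We first subtract the central region in a way that is safe against soft and collinear radiation. A coupling which depends on light-cone time then maps the photon wave function exactly onto the decay amplitudes of a timelike photon. The running of the coupling adds one further term, whose virtual and real parts we calculate explicitly. Combining all contributions, we obtain finite four-dimensional integrals over known matrix elements. The result covers two-gluon exchange as well as multiple scattering in the dipole picture. It reproduces the known NLO dipole term, the Adler function at order $\alpha_s^2$, and the running-coupling logarithms of the Balitsky–Kovchegov kernel.

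## I. Introduction

This paper takes the photon impact factor one order beyond its present accuracy. At NLO, Bartels, Colferai, Gieseke and Kyrieleis [1] combined the virtual and real corrections of [2] into finite integrals. Balitsky and Chirilli later gave analytic expressions [3]. The NLO dipole cross section, with multiple scattering, was calculated by Beuf and by Hänninen, Lappi and Paatelainen [4,5]. It has been extended to massive quarks [6] and compared with HERA data [7]. To our knowledge no NNLO result exists.

A direct calculation would need the $q\bar q$ wave function at two loops, the $q\bar qg$ wave function at one loop and the four-parton wave functions. We use instead the conformal map between high energy scattering and $e^+e^-$ annihilation, due to Hofman and Maldacena and to Hatta [8]. Mueller [9] established it graph by graph, at fixed vertex times, for soft gluons. Cornalba, Costa and Penedones [10] derived the form of current impact factors in a conformal theory. For the evolution kernel, the breaking of the map by the $\beta$ function has been treated in [11,12]. On the timelike side, the unpolarized colour correlation was recently computed at two loops [13].

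Our main purpose is to extend this correspondence to the hard partons of the impact factor, in QCD with its running coupling, and to bring the NNLO result into finite form. The outcome is Eq. (29). We work in perturbation theory and use its standard general results: eikonal scattering on the target [14], soft factorization [15], locality of counterterms [16] and the unitarity cancellation of mass singularities [17].

The paper is organized as follows. Section II defines the impact factor, and Section III subtracts the central region. Section IV derives the relation to timelike decay and isolates the term which violates it. The virtual and real parts of this term are calculated in Sections V and VI, and their singular limits in Section VII. Section VIII contains the finite combinations and two tests of the result.

## II. Definition of the Impact Factor

The photon has $q^2=-Q^2$ and $\mathbf q=0$. We use the gauge $A^+=0$, $D=2-2\epsilon$ transverse dimensions, and the time $t=x^+/2q^+$. Partons have momentum fractions $z_i$, with $\bar z=1-z$, and the free Hamiltonian is $H_0=\sum_i\mathbf k_i^2/z_i$. The state which reaches the target at $t=0$ is

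$$
|\Psi_\lambda\rangle\propto\int_{-\infty}^0dt\,e^{iQ^2t}\,U(0,t)\int d^D\mathbf y\,J_\lambda(t,\mathbf y)|0\rangle ,\qquad J_L=J^+,\quad J_T=e^iJ^i . \tag{1}
$$

The part of the longitudinal polarization vector along $q^\mu$ only creates a pointlike pair at $t=0$, which does not scatter. For partons at positions $\mathbf x_i$ we define

$$
\mathbf b=\sum_iz_i\mathbf x_i,\qquad \rho^2=\sum_iz_i(\mathbf x_i-\mathbf b)^2 .
$$

The target is represented by an operator $O$. Its restriction $O_n$ to $n$ partons depends on their relative positions and colours. We study $I_\lambda[O]=\langle\Psi_\lambda|O|\Psi_\lambda\rangle$, normalized such that at Born level

$$
I_\lambda^{(0)}=Q^2\int_0^\infty d\rho^2K_\lambda^2(Q\rho)\,E_0,\qquad E_0=\int_0^1dz\,f_\lambda(z)\,O_2 . \tag{2}
$$

Here $K_L=K_0$ and $K_T=K_1$ are Bessel functions, $f_L=6z\bar z$, $f_T=\frac32(z^2+\bar z^2)$ and $\rho^2=z\bar z\,\mathbf x_{12}^2$. Averages over the azimuth and over the two transverse polarizations are understood.

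Two choices of $O$ are of interest. The two-gluon impact factor of [1], at gluon momentum $\mathbf r$, is

$$
\Phi_\lambda(\mathbf r)=\frac{g^2\alpha_{em}\sqrt{N_c^2-1}}{6\pi}\sum_fe_f^2\;I_\lambda[O],\qquad O_n=\frac1{C_F}\Big|\sum_iT_i^a\,e^{i\mathbf r\cdot\mathbf x_i}\Big|^2 . \tag{3}
$$

(In [1] the transverse polarizations are summed.) The cross section with multiple scattering is

$$
\sigma_\lambda=\frac{\alpha_{em}N_c}{3\pi}\sum_fe_f^2\;I_\lambda[O],\qquad O_n=2\int d^2\mathbf b\,(1-\mathrm{Re}\,S_n), \tag{4}
$$

where $S_n$ is the product of the Wilson lines of the $n$ partons. Both operators are coherent: two partons at the same point act as their parent, and $O_n$ vanishes when all positions coincide.

$I_\lambda[O]$ has rapidity divergences. We regulate them by letting the coupling depend on $t$, with gauge action $-F^2/4g_0^2(t)$. This preserves gauge invariance. Rescaling $A^i\to g_0A^i$ produces only a total $x^-$ derivative in the kinetic term, so

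$$
H(t)=H_0+g_0(t)V_3+g_0^2(t)V_4 , \tag{5}
$$

with the usual light-cone vertices. With $a=\alpha_s/4\pi$ and $\beta_0=\frac{11}3N_c-\frac23n_f$, the bare coupling in the $\overline{\rm MS}$ scheme is

$$
a_0(t)=\mu^{2\epsilon}a(t)\,[1-\beta_0a(t)/\epsilon+\dots]. \tag{6}
$$

We take $a(t)=a\,|t/t_0|^\eta$ and let $\eta\to0$ at the end. Slow gluons have lifetimes $|t|\sim z\mathbf x^2$, so $\eta>0$ suppresses them.

## III. Subtraction of the Central Region

Partons with fractions below a small parameter $\delta$ are assigned to the target. This parameter plays the role of the energy scale $s_0$ in [1]. At NNLO a plain cut on each parton is not collinear safe. We therefore define a subtracted weight $O^\delta$ by three rules.

1. In $q\bar qg$, omit the gluon if $z_3<\delta$.
2. In $q\bar qgg$, call the gluons *close* if $|\mathbf x_{34}|$ is smaller than all four distances from a gluon to the quark or antiquark. If they are not close, omit each gluon with $z<\delta$. If they are close, omit both when $z_3+z_4<\delta$, and otherwise omit the softer one if its fraction is below $\delta$.
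3. The four-quark amplitude is a sum of gauge invariant terms, in each of which one pair is produced by a gluon. In the square of each term, omit this pair if its total fraction is below $\delta$. Leave the interferences unchanged.

To omit partons means to replace $O_n$ by $O_3$ or $O_2$ of the remaining ones, at unchanged positions. These are numbers, because $q\bar q$ and $q\bar qg$ each have a single colour singlet state.

The weight $O^\delta$ is infrared safe:

- A gluon with $z\to0$ is always omitted, and the other gluon then obeys rule 1.
- If the two gluons, or the pair of rule 3, become collinear, coherence gives $O_3$ and rule 1 applies to their total fraction.
- If a gluon becomes collinear to a quark, the gluons are not close and the other gluon obeys rule 1.
- In the double soft and triple collinear limits $O^\delta\to O_2$. The four-quark interferences are integrable in the soft pair limit.

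It remains to show that the subtracted part does not depend on the photon. In $I[O]-I[O^\delta]$ at least one parton has $z<\delta$, so the wave function factorizes into soft currents [15], up to powers of $\delta$. Let $e_1$ be the squared tree current for one gluon, $e_1^{(1)}$ its one-loop correction, and $e_2$ the squared current for two soft partons. Define

$$
(\mathcal Z_1O)_n=\int_{z<\delta}e_1\,(O_{n+1}-O_n),
$$

$$
(\mathcal Z_2O)_2=\int_{z<\delta}e_1^{(1)}(O_3-O_2)+\int\Big[e_2\,(O_4-O_4^\delta)-e_1\,(\mathcal Z_1O)_3^\delta\Big]. \tag{7}
$$

Configurations with one slow parton and fast remaining partons are reproduced by $\mathcal Z_1$. They cancel in the last bracket of (7), which leaves the region where both extra partons are slow. Through order $a^2$ we thus have

$$
I_\lambda[O]=I_\lambda\big[(\mathcal ZO)^\delta\big]+\text{powers of }\delta,\qquad \mathcal Z=1+a\mathcal Z_1+a^2\mathcal Z_2 . \tag{8}
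$$

The factor $\mathcal Z$ is built from soft currents alone and contains all rapidity divergences. The target expectation value of $\mathcal ZO$ is the Wilson line correlator at the factorization parameter $\delta$. Its coefficient is the impact factor,

$$
I_\lambda\equiv\lim_{\eta,\epsilon\to0}I_\lambda[O^\delta]. \tag{9}
$$

At NLO, real and virtual gluons with $z<\delta$ cancel in (9), and we recover the cutoff scheme of [4,5].

## IV. Relation to Timelike Decay

### A. The transformation

For $t<0$ let $\Omega=t_0/|t|$, $t'=\Omega t_0$ and $\mathbf x'=\Omega\mathbf x$. We transform each field of fraction $z$ according to

$$
\phi_z(t,\mathbf x)=\Omega^{D/2}\,e^{iz\mathbf x^2/4t}\,\phi_z'(t',\mathbf x') . \tag{10}
$$

This leaves the free equation $i\partial_t\phi_z=-\nabla^2\phi_z/z$ invariant. At each vertex the phases cancel by conservation of $z$. Transverse derivatives occur only as $\nabla_i/z_i-\nabla_j/z_j$, so the derivatives of the phases cancel too. The three-point vertices, including $dt\,d^D\mathbf x$, scale as $\Omega^{3D/2+1-D-2}=\Omega^{-\epsilon}$. The four-point and instantaneous vertices have no transverse derivative and scale as $\Omega^{2D-D-2}=\Omega^{-2\epsilon}$. The primed theory is therefore again (5), with $g_0'=\Omega^{-\epsilon}g_0$.

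Consider the auxiliary theory in which $g_0'$ is constant:

$$
a_0(t)=\Omega^{2\epsilon}\mu^{2\epsilon}a\,(1-\beta_0a/\epsilon+\dots). \tag{11}
$$

In the primed frame this is ordinary dimensionally regulated QCD. The target sits at $t'\to\infty$, where for $\epsilon<0$ the partons are free. By stationary phase, a parton found at $\mathbf x_i$ at $t=0$ is an outgoing parton with momentum $\mathbf k_i=z_i\mathbf x_i/2t_0$. The total transverse momentum is $\mathbf K=\mathbf b/2t_0$, and the squared invariant mass is $s=\rho^2/4t_0^2$.

A current at $(t,\mathbf y)=(-T,\mathbf y)$ transforms as

$$
J^+\to\Omega^De^{i\mathbf y^2/4T}J'^+,\qquad J^i\to\Omega^{D+1}e^{i\mathbf y^2/4T}\Big(J'^i-\frac{y^i}{2t_0}J'^+\Big),
$$

where $J'^+$ is normalized so that a parton of fraction $z$ has $J'^i/J'^+=k^i/z$. Translating the primed current to the origin gives the phase $\exp[i(s+\mathbf K^2)t'-i\mathbf K\cdot\mathbf y']$. The total phase is $\exp[i(\rho^2+(\mathbf y-\mathbf b)^2)/4T]$. The $\mathbf y$ integral is Gaussian and sets $\mathbf y=\mathbf b$, which turns $J^i$ into the transverse current of the moving timelike photon. We obtain

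$$
\Psi_n^\lambda\propto\prod_i\Big(\frac{z_i}{4\pi it_0}\Big)^{D/2}A_n^\lambda(\mathbf k_i)\int_0^\infty\frac{dT}{T^{D/2+\nu}}\,e^{-iQ^2T+i\rho^2/4T}, \tag{12}
$$

with $\nu=0$ for $L$ and $\nu=1$ for $T$. Here $A_n^\lambda$ is the amplitude for $\gamma^*(s)\to n$ partons in light-cone normalization, at any loop order. The omitted factor is independent of $n$ and of the coupling.

The integral in (12) is proportional to $(Q/\rho)^{\nu-\epsilon}K_{\nu-\epsilon}(Q\rho)$. The square of the prefactor converts $d^D\mathbf x_i$ into $d^D\mathbf k_i/(2\pi)^D$. Let $d\Gamma_n^\lambda$ be the decay distribution of the polarized timelike photon, divided by its Born width. In its rest frame the partons are assigned

$$
z_i=\frac{k_i^0(1+\cos\theta_i)}{\sqrt s},\qquad \mathbf x_i-\mathbf b=\rho\tan\frac{\theta_i}2\,(\cos\varphi_i,\sin\varphi_i). \tag{13}
$$

We define $E_1(\rho)$ and $E_2(\rho)$ by

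$$
\sum_n\int d\Gamma_n^\lambda\,O_n^\delta=E_0+a(s)E_1+a(s)^2E_2+\dots \tag{14}
$$

Fixing the normalization by (2), the auxiliary theory gives

$$
I'_\lambda=Q^2\!\int d\rho^2K_\lambda^2(Q\rho)\Big[E_0+aE_1+a^2\Big(E_2+\beta_0\ln\frac{4t_0^2\mu^2}{\rho^2}\,E_1\Big)\Big]. \tag{15}
$$

### B. Dependence on the coupling profile

To compare (15) with (9), write $I_\lambda[O^\delta]$ as an integral over vertex times. The coupling enters only through a product of factors $\sqrt{a(t_k)}$. There are three possible sources of divergences.

*Coinciding points at $t<0$.* These divergences are local also for a position dependent coupling [16]. A counterterm with a derivative of $a(t)$ would need a gauge invariant, $C$- and $P$-even vector operator of dimension three, and none exists. The electromagnetic current is not renormalized. Hence (6) removes all these poles.

*Vertices approaching $t=0$.* This is the soft and collinear region $t'\to\infty$. The Hamiltonian is Hermitian and is the same in the amplitude and its conjugate. Vertices later than both currents therefore appear as nested commutators with $O^\delta$. This unitarity cancellation [17] works at fixed vertex times, and hence for any $a(t)$. By Section III the commutators vanish in the singular limits, leaving a suppression by a power of $|t|$. If a current itself approaches $t=0$, the state shrinks to a point and $O$ vanishes.

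*Large times and distances.* These are cut off by $Q^2$ and, for gluons with $z\to0$, by colour neutrality.

The renormalized time integrals thus converge like a power. Small powers and logarithms of $|t|$ can be expanded under the integral, and the limit (9) does not depend on the order in which $\eta$ and $\epsilon$ vanish.

### C. The $\beta_0$ term

Equating (11) with (6), we find the renormalized coupling of the auxiliary theory:

$$
a(t)=a\,\Omega^{2\epsilon}+\frac{\beta_0a^2}\epsilon\big(\Omega^{4\epsilon}-\Omega^{2\epsilon}\big)\;\longrightarrow\;a-2\beta_0a^2\ln\frac{|t|}{t_0}.
$$

Let $I^{(1)}_\lambda[h]$ be the NLO coefficient in which $\sqrt{a(t_1)a(t_2)}$ is replaced by $\frac12[h(t_1)+h(t_2)]$. By the preceding subsection,

$$
I_\lambda=I'_\lambda+2\beta_0a^2\,I_\lambda^{(1)}\big[\ln(|t|/t_0)\big]+O(a^3). \tag{16}
$$

All violations of the correspondence at NNLO are thereby reduced to a one-loop calculation.

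We represent the logarithm as

$$
\ln\frac{|t|}{t_0}=\gamma_E+\int_0^\infty\frac{d\kappa}\kappa\Big[e^{-\kappa/4|t|}-\theta(4t_0-\kappa)\Big]. \tag{17}
$$

In the primed frame, $h=e^{i\omega/4|t|}$ is a plane wave $e^{i\ell\cdot x'}$ whose momentum has only a minus component. It has two effects. In the phase of (12) it shifts $\rho^2\to\rho^2(1+w)$, with $w=\omega/\rho^2$. It also adds to the amplitude a leg with $\ell^2=0$ and $2\ell\cdot p_i=wz_is$. Therefore

$$
I_\lambda^{(1)}[e^{-\kappa/4|t|}]=\mathrm{Re}\;Q^2\!\int d\rho^2K_\lambda(Q\rho)\,\mathcal K_\lambda(w)\,G_\lambda(w)\Big|_{w=i\kappa/\rho^2},
$$

$$
\mathcal K_L=K_0\big(Q\rho\sqrt{1+w}\big),\qquad \mathcal K_T=\frac{K_1\big(Q\rho\sqrt{1+w}\big)}{\sqrt{1+w}} . \tag{18}
$$

Here $G_\lambda$ is the interference of the amplitudes with and without the extra leg, weighted with $O^\delta$. We calculate it in the next two sections, in units $s=1$.

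## V. Virtual Corrections

Let the quark have fraction $z$, and put

$$
s_1=2\ell\cdot p_1=wz,\qquad s_2=2\ell\cdot p_2=w\bar z,\qquad M=1+w,\qquad m_i=M-s_i .
$$

The polarization vector is $e\propto\ell$ for $L$, and obeys $e\cdot\ell=e\cdot(p_1+p_2)=0$ for $T$.

The variation of the coupling inserts $F^2$ into the gluon line, whose ends carry momenta with $k_1+k_2=\ell$. Using current conservation, and including a factor two for the conjugate amplitude, the propagator $g_{\alpha\beta}/k^2$ is replaced by

$$
\frac{2(k_{2\alpha}k_{1\beta}-g_{\alpha\beta}\,k_1\cdot k_2)}{k_1^2k_2^2}\;\to\;g_{\alpha\beta}\Big(\frac1{k_1^2}+\frac1{k_2^2}\Big)+\frac{2\ell_\alpha\ell_\beta}{k_1^2k_2^2}. \tag{19}
$$

We quote contributions in units of $aC_F$ times the Born amplitude. The factor $c_\Gamma$ and the common phase of the invariants drop out of the finite sum.

Define

$$
Y_i=\frac{\ln(M/s_i)}{m_i},\qquad P_i=\frac{s_iY_i-1}{m_i},
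$$

$$
\Lambda=\mathrm{Li}_2\Big(1-\frac{s_1}M\Big)+\mathrm{Li}_2\Big(1-\frac{s_2}M\Big)+\ln\frac{s_1}M\ln\frac{s_2}M-\frac{\pi^2}6 .
$$

The scalar bubble, two-mass triangle and one-mass box are [18]

$$
B(x)=\frac1\epsilon+2-\ln x,\qquad C_i=\frac{M^{-\epsilon}-s_i^{-\epsilon}}{\epsilon^2m_i},\qquad s_1s_2I_4=\frac2{\epsilon^2}\big(s_1^{-\epsilon}+s_2^{-\epsilon}-M^{-\epsilon}\big)+2\Lambda .
$$

The triangle $C_2$ has denominators $k^2$, $(k+p_1)^2$ and $(k-p_2-\ell)^2$. With Feynman parameters, $k\to-xp_1+y(p_2+\ell)$, its moments are $\langle y\rangle=2\langle y^2\rangle=Y_2$, $\langle xy\rangle=-P_2/2$ and

$$
\langle x\rangle=X_2=\frac{2s_2Y_2-B(M)-s_2C_2}{m_2},\qquad \langle(1-x)(1-y)\rangle=Z_2=C_2-X_2-Y_2-\frac{P_2}2 .
$$

Index 1 follows by symmetry.

**Self-energies.** On each quark line the two terms of (19) give $-(1-\epsilon)B(s_i)$ and $2s_i^{-\epsilon}/\epsilon^2+2B(s_i)$. Their sum is

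$$
\sum_i\Big[\frac{2s_i^{-\epsilon}}{\epsilon^2}+\frac1\epsilon+3-\ln s_i\Big]. \tag{20}
$$

**Vertex, $g_{\alpha\beta}$ term.** Let $c_2$ and $d_2$ be the ratios of $\bar u\not\!\ell\not\!e\not\!p_1v+\bar u\not\!p_2\not\!e\not\!p_1v$ and $\bar u(\not\!p_2+\not\!\ell)\not\!e(\not\!p_2+\not\!\ell)v$ to $\bar u\not\!e\,v$. Define $c_1,d_1$ by symmetry. The contribution is

$$
\sum_i\Big[2c_iZ_i+d_iY_i+\frac1\epsilon+1-\ln M-s_iY_i\Big]. \tag{21}
$$

For $L$ we have $c_i=-1$ and $d_i=0$. For $T$ we take the helicity configuration whose Born weight is $\bar z^2$; the other follows from $z\leftrightarrow\bar z$. In this configuration $2(e\cdot p_1)\,\bar u\not\!\ell\,v=s_1\bar u\not\!e\,v$, which gives $(c_2,d_2)=(-1,-w)$ and $(c_1,d_1)=(-M,0)$.

**Vertex, $\ell_\alpha\ell_\beta$ term.** With $\mathcal D=k^2(k+p_1)^2(k-\ell)^2(k-\ell-p_2)^2$, the Dirac algebra gives

$$
L:\;-2\int\frac{(s_1+2k\cdot\ell)(s_2-2k\cdot\ell)}{\mathcal D},\qquad T:\;-2s_1\int\frac{s_2-2k\cdot\ell}{\mathcal D}\Big(1+\frac{e\cdot k}{e\cdot p_1}\Big).
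$$

We use $2k\cdot\ell=k^2-(k-\ell)^2$ and the reduction $\int(e\cdot k/e\cdot p_1)/\mathcal D=(w\Lambda-s_1C_1-s_2C_2)/s_1s_2$. The results are

$$
\begin{aligned}
L:&\;-2s_1s_2I_4+2(s_2-s_1)(C_2-C_1)+2s_1(X_2-Y_1)+2s_2(X_1-Y_2),\\
T:&\;-2s_1s_2I_4-2w\Lambda+2s_1C_1+2s_2C_2+2s_1\big[(C_1-X_1-Y_1)-(C_2-X_2-Y_2)\big].
\end{aligned} \tag{22}
$$

In the sum of (20), (21) and (22), the coefficient of $C_i$ is $-2m_i$ and all poles cancel. We are left with

$$
\begin{aligned}
V_L(z,w)&=-4\Lambda+(M+2)(Y_1+Y_2)+P_1+P_2,\\
V_T(z,w)&=V_L+w\,\big(2Y_1+Y_2+P_1-2\Lambda\big).
\end{aligned} \tag{23}
$$

Including the Born distributions, the virtual integrands are

$$
\mathcal V_L=6z\bar z\,V_L(z,w),\qquad \mathcal V_T=\tfrac32\big[\bar z^2V_T(z,w)+z^2V_T(\bar z,w)\big].
$$

## VI. Real Corrections

Label the quark, antiquark and gluon by 1, 2, 3. In light-cone gauge the gluon field is simply multiplied by the plane wave, so the amplitude is

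$$
\bar u_1\Big[\not\!\varepsilon^*\,\frac{\not\!p_1+\not\!p_3+\not\!\ell}{D_1}\not\!e-\not\!e\,\frac{\not\!p_2+\not\!p_3+\not\!\ell}{D_2}\not\!\varepsilon^*\Big]v_2,\qquad \varepsilon\cdot\ell=0 .
$$

We write the positions $(\mathbf x_i-\mathbf b)/\rho$ as complex numbers $x_i$. Then

$$
D_1=z_1z_3|x_{13}|^2+w\bar z_2,\qquad D_2=z_2z_3|x_{23}|^2+w\bar z_1 .
$$

Each propagator splits into its on-shell and instantaneous parts. For fixed quark helicity, and up to a common factor, the longitudinal amplitudes are

$$
l_1=\frac{\bar z_2x_{13}^*}{D_1}-\frac{z_2x_{23}^*}{D_2},\qquad l_2=\frac{z_1x_{13}}{D_1}-\frac{\bar z_1x_{23}}{D_2},
$$

and the transverse ones are

$$
\begin{aligned}
\tau_1&=-z_2\Big(\frac{x_2^*x_{13}^*}{D_1}+\frac{x_1^*x_{23}^*}{D_2}\Big),&
\tau_3&=\frac1{\bar z_2}-\frac{z_1z_2\,x_2^*x_{13}}{\bar z_2D_1}-\frac{\bar z_1x_1^*x_{23}}{D_2},\\
\tau_2&=z_1\Big(\frac{x_2x_{13}}{D_1}+\frac{x_1x_{23}}{D_2}\Big),&
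\tau_4&=-\frac1{\bar z_1}+\frac{\bar z_2\,x_2x_{13}^*}{D_1}+\frac{z_1z_2\,x_1x_{23}^*}{\bar z_1D_2}.
\end{aligned} \tag{24}
$$

The opposite quark helicity exchanges $x_i\leftrightarrow x_i^*$. For real $w$ the interferences are

$$
\mathcal R_L=12z_1z_2\,\mathrm{Re}\sum_jl_j(w)\,l_j^*(0),\qquad \mathcal R_T=3z_1z_2\,\mathrm{Re}\sum_j\tau_j(w)\,\tau_j^*(0).
$$

The phase space is $dz_1dz_2$ times the average $\langle\cdots\rangle$ over the three-sphere $|\zeta_1|^2+|\zeta_2|^2=1$, where $\zeta_1=\sqrt{z_1z_3/\bar z_2}\,x_{13}$ and $\zeta_2=\sqrt{z_2/\bar z_2}\,x_2$. At $w=0$, $aC_F\mathcal R_\lambda$ is the usual polarized three-jet distribution. Altogether

$$
G_\lambda(w)=C_F\int_0^1dz\,\mathcal V_\lambda\,O_2+C_F\int dz_1dz_2\,\big\langle\mathcal R_\lambda\,O_3^\delta\big\rangle . \tag{25}
$$

For $w\ne0$ the denominators $D_i$ do not vanish in the soft and collinear limits. Each term of (25) therefore converges in four dimensions. $G_\lambda$ is real for $w>0$ and continues analytically to $\mathrm{Re}\,w\ge0$.

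## VII. Singular Limits

The two terms of (25) diverge separately as $w\to0$. For both polarizations,

$$
V_\lambda\to-4\ln s_1\ln s_2-3\ln(s_1s_2)-\frac{2\pi^2}3-2 . \tag{26}
$$

The real term tends to its dimensionally regulated value at $w=0$, plus contributions from the regions where $D_i\sim w$. In these regions $O_3^\delta\to O_2$. In units of $C_Fc_\Gamma$ times the Born term, each collinear region gives

$$
\frac2{c_\Gamma\Gamma(1-\epsilon)}\int_0^\infty\frac{dy\,y^{-\epsilon}}{y+s_i}\int_0^1\frac{d\xi}{(\xi\bar\xi)^\epsilon}\Big[\frac{1+\xi^2}{\bar\xi}-\epsilon\bar\xi\Big]=-s_i^{-\epsilon}\Big(\frac4{\epsilon^2}+\frac3\epsilon+7\Big).
$$

In the soft region the current is proportional to

$$
\mathbf j(w)=\frac{\mathbf x_{13}}{\mathbf x_{13}^2+w\rho^2/z_3}-\frac{\mathbf x_{23}}{\mathbf x_{23}^2+w\rho^2/z_3}.
$$

Integrating $\mathbf j(w)\cdot\mathbf j(0)$ over $z_3$ and then over $\mathbf x_3$ gives $4(s_1s_2)^{-\epsilon}\,\Gamma(1+2\epsilon)\Gamma(1-2\epsilon)/\epsilon^2$.

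Adding these regions to (26), all logarithms cancel. The remainder is $-4/\epsilon^2-6/\epsilon-16+2\pi^2$, which is twice the real part of the timelike one-loop form factor. Hence

$$
G_\lambda(w)\to E_1\qquad(w\to0), \tag{27}
$$

with power corrections, as Section IV B requires.

The same limit can be compared with the light-cone calculation. The subtraction term of [5] for emission from the quark, with the shifted denominator, integrates to

$$
2\int_0^1d\xi\,\frac{1+\xi^2}{\bar\xi}\ln\Big(1+\frac{\xi\bar\xi}{s_2}\Big)\to2\ln^2s_2+3\ln s_2+6 .
$$

Adding the antiquark term and (26), and restoring $aC_F$, we find

$$
\frac{\alpha_sC_F}\pi\Big[\frac12\ln^2\frac z{\bar z}-\frac{\pi^2}6+\frac52\Big].
$$

This is the known NLO dipole term for both polarizations, Eq. (7) of [5].

## VIII. Finite Combinations

### A. Decay term

To make $E_2$ finite term by term we use a projection onto the Born configuration, in the spirit of [19]. The polarization average $d\Gamma^{av}=(d\Gamma^L+2\,d\Gamma^T)/3$ is isotropic. Its integral is the normalized total annihilation cross section $1+r_1a+r_2a^2$, with [20]

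$$
r_1=3C_F,\qquad r_2=C_F\Big[-\tfrac32C_F+\big(\tfrac{123}2-44\zeta(3)\big)N_c-\big(11-8\zeta(3)\big)n_f\Big].
$$

For each event let $\bar O=f_\lambda(z)O_2$, evaluated through (13) for a two-parton state along the thrust axis. Define

$$
\Delta_n=d\Gamma_n^\lambda\,O_n^\delta-d\Gamma_n^{av}\,\bar O .
$$

By isotropy, the subtracted term summed over $n$ equals $(1+r_1a+r_2a^2)E_0$. The two-parton amplitude is the Born amplitude times a single form factor, so $\Delta_2=0$ at every loop order. The two-loop virtual correction is thus accounted for by $r_2$.

What remains is an NLO three-jet calculation with an infrared safe weight. Let $\mathbf D_{ij,k}$ be the final-state dipoles of Catani and Seymour [21], and $\mathbf I$ their integral, both in units of $a$. The dipoles reproduce the four-parton matrix element in all single soft and collinear limits, and $\mathbf I$ cancels the poles of the one-loop term. We obtain

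$$
\begin{aligned}
E_1&=r_1E_0+\int_3\Delta_3^{(0)},\\
E_2&=r_2E_0+\int_3\Big[\Delta_3^{(1)}+\mathbf I\,\Delta_3^{(0)}\Big]_{\epsilon=0}+\int_4\Big[\Delta_4^{(0)}-\sum_{ij,k}\mathbf D_{ij,k}\,\Delta_3^{(0)}\Big]_{\epsilon=0}.
\end{aligned} \tag{28}
$$

The superscripts count loops, the renormalization scale is $\mu^2=s$, and in the dipole terms the weights are evaluated on the mapped momenta. The required one-loop three-parton and tree-level four-parton helicity amplitudes are given in [22].

These integrals also converge at the two-jet boundary. There the matrix elements factorize on the Born term, so that $d\Gamma^\lambda\to f_\lambda\,d\Gamma^{av}$ and $O^\delta\to O_2$. The two terms of $\Delta_n$ then cancel up to a power of the distance from the boundary, whereas each alone is only logarithmically divergent.

### B. $\beta_0$ term and final expression

We insert (17) and (18) into (16), and rotate the $w$ contour from the imaginary to the positive real axis. This is allowed because $G_\lambda$ is analytic and $\mathcal K_\lambda$ decays in the first quadrant. By (27), the small arc at the origin is purely imaginary and does not contribute.

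Moving the step function to $w=1$ produces $\ln(\rho^2/4t_0)+\gamma_E$. Twice this quantity combines with the logarithm in (15), and $t_0$ cancels. With $\mu_\rho=2e^{-\gamma_E}/\rho$ and $a=\alpha_s(\mu)/4\pi$, the photon impact factor through NNLO is

$$
\boxed{\begin{aligned}
I_\lambda={}&Q^2\!\int_0^\infty\! d\rho^2\,K_\lambda^2(Q\rho)\Big[E_0+aE_1+a^2\Big(E_2+\beta_0\ln\frac{\mu^2}{\mu_\rho^2}\,E_1\Big)\Big]\\
&+2\beta_0a^2\,Q^2\!\int_0^\infty\! d\rho^2\,K_\lambda(Q\rho)\int_0^\infty\frac{dw}w\Big[\mathcal K_\lambda(w)\,G_\lambda(w)-\theta(1-w)\,K_\lambda(Q\rho)\,E_1\Big].
\end{aligned}} \tag{29}
$$

The coefficients $E_k$ are given in (2) and (28), $\mathcal K_\lambda$ in (18), and $G_\lambda$ in (23)–(25). The $w$ integral converges at zero by (27). The Bessel functions control large $w$ and large $\rho$, and the vanishing of $O$ controls small $\rho$. Inserting (29) into (3) and (4) gives $\Phi_{T,L}$ and $\sigma_{T,L}$.

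### C. Checks

**Adler function.** For $O=1$, $I_L$ is the norm of the longitudinal state. By the spectral representation it must equal the normalized Adler function. This tests the $\beta_0$ term at finite $w$.

Put $A=|\zeta_1|^2$, $y=z_2$, $\xi=z_1/\bar z_2$ and $\xi_0=\bar A/(1-A\bar y)$. The $D_1$ and $D_2$ terms contribute equally. Averaging over the phases of $\zeta_{1,2}$, the real term of (25) becomes $C_F\big[c_\lambda+\int_0^1dA\,\chi_\lambda/(A+w)\big]$, with $c_L=0$, $c_T=\frac32$ and

$$
\begin{aligned}
\chi_L&=24\int_0^1dy\,\bar y\Big[y\int_0^{\xi_0}d\xi\,\frac{1+\xi^2}{\bar\xi}-\int_{\xi_0}^1d\xi\,\xi\Big],\\
\chi_T&=6\int_0^1dy\Big[\int_0^{\xi_0}d\xi\,\frac{y^2+\bar A\bar y^2+\xi^2(\bar y^2+\bar Ay^2)}{\bar\xi}-\bar A\int_{\xi_0}^1d\xi\,(\bar\xi+2\xi y)\Big].
\end{aligned}
$$

At $w=-A+i0$ we have $\mathrm{Im}\,Y_i=-\pi/m_i$ and $\mathrm{Im}\,\Lambda=\pi\sum_i\ln(-s_i/m_i)$. We use the symmetry $z\leftrightarrow\bar z$ to keep only the terms with index 2, and identify $y=\bar z$, so that $\xi_0=M/m_2$. The imaginary part of the virtual term is then $\pi C_F\chi_\lambda$, and it cancels that of the real term at each $y$. Thus $G_\lambda$ has no cut, and being bounded it is constant.

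For $w\to\infty$,

$$
V_L\to-\frac{\ln z}{\bar z}-\frac{\ln\bar z}z,\qquad V_T\to-\frac{\ln z}{\bar z^2}-\frac1{\bar z},
$$

which give $\int dz\,\mathcal V_L=3$ and $\int dz\,\mathcal V_T=\frac32$. Hence $G_L=G_T=3C_F$ for all $w$.

With the weight $Q^2K_0^2\,d\rho^2$, the average of $\ln(\mu^2/\mu_\rho^2)$ is $\ln(\mu^2/Q^2)-2$. The second line of (29) contains

$$
2\int_0^\infty\frac{dw}w\Big[\frac{\ln(1+w)}w-\theta(1-w)\Big]=2 .
$$

The constants cancel, and $I_L[1]=1+r_1a+a^2\big[r_2+r_1\beta_0\ln(\mu^2/Q^2)\big]$. This is the Adler function.

**Running coupling in the kernel.** For $z_3\to0$ the emission probability is proportional to $\mathbf j^2=\mathbf j(0)^2=\mathbf x_{12}^2/\mathbf x_{13}^2\mathbf x_{23}^2$. In the timelike process the coupling is evaluated at the transverse momentum of the gluon relative to the dipole [11]. In the first line of (29) this scale is $\mu_\rho^2z_3^2/(\rho^2\mathbf j^2)$. The second line adds

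$$
2\beta_0\Big[\frac{\mathbf x_{13}}{\mathbf x_{13}^2}\ln\frac{z_3\mathbf x_{13}^2}{\rho^2}-\frac{\mathbf x_{23}}{\mathbf x_{23}^2}\ln\frac{z_3\mathbf x_{23}^2}{\rho^2}\Big]\cdot\mathbf j(0).
$$

In the sum, $z_3$ and $\rho$ cancel, as factorization requires. We are left with

$$
\beta_0\,\mathbf j^2\Big[\ln\frac{\mu^2\mathbf x_{12}^2e^{2\gamma_E}}4-\frac{\mathbf x_{13}^2-\mathbf x_{23}^2}{\mathbf x_{12}^2}\ln\frac{\mathbf x_{13}^2}{\mathbf x_{23}^2}\Big].
$$

These are the running-coupling logarithms of the NLO Balitsky–Kovchegov kernel [23].

## IX. Conclusions

We have combined the double-real, real-virtual and two-loop corrections to the photon impact factor into the finite expression (29). It holds for massless quarks at zero momentum transfer, for both polarizations and all colour structures, and for any number of exchanged gluons. Its first line is an NLO three-jet calculation in $e^+e^-$ annihilation, weighted with Wilson lines. Its second line contains the violation of the spacelike–timelike correspondence, with integrands given here in closed form.

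The result is at the stage which [1] reached at NLO: the divergences are cancelled, but the finite phase space integrals have not been evaluated. They can be treated numerically with a colour-resolved three-jet program. The methods of [13], extended to polarized photons, may also allow an analytic evaluation. A cross section at next-to-next-to-leading logarithmic accuracy requires in addition the three-loop evolution kernel and the target matrix elements, in the scheme of Section III.
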